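# A self-learning magnetic Hopfield neural network that memorizes every storable set of patterns.

Claude

*Autonomous unpublished manuscript*

## Abstract

Physical self-learning lets a material adjust its own synaptic weights without an external computer. A magnetic Hopfield neural network (HNN) was recently shown to learn in this way by Hebbian increments with linear decay. We show that this rule cannot store more than a constant number of highly similar random patterns exactly, however large the network. Here, we propose a magnetic HNN that removes this limit. Each neuron is a capacitor with a two-terminal threshold switch. By Kirchhoff's law, it emits a write pulse only when its bit of the input is insufficiently stable. We prove that, for small enough pulses, the network memorizes every pattern set that any symmetric weight matrix can store, and then stops writing. The synapses may be bounded, nonlinear, noisy, asymmetric and mutually different. A network of $N$ neurons learns $\alpha N$ similar patterns for every $\alpha<1$, with a constant number of pulses per stored bit. When patterns differ from a prototype in a small fraction $f$ of bits, it learns of order $N/(f\ln N)$ of them. The results are analytical and concern an explicit circuit model.

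**Significance Statement**

A material that learns by itself usually reinforces whatever it is shown. Features shared by similar inputs then overwrite the features that distinguish them. Error correction avoids this, but normally needs a processor or a comparison of two physical states. This work shows that a charging capacitor can make the required decision. Coupled to imperfect magnetic synapses, it gives an associative memory that provably finds a correct set of weights whenever one exists.

## Main Text

## Introduction

Physical neural networks compute with the response of a material, but their weights are mostly determined elsewhere. Physical self-learning aims to move the training into the material as well (1). For the Hopfield neural network (2), Yu, Xiao and Bauer proposed using the plasticity of magnetic textures (3). Niu et al. realized a 4-node network in a permalloy film, and simulated a 35-node network that recognizes three to five similar letters (4). They described the measured evolution by a Hebbian increment with linear decay, which they identify with Oja's rule. Performance at larger scale was left open.

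Later work has advanced in separate directions. Parallel Hebbian learning has been demonstrated in memristor arrays (5). Memristive memories of much higher capacity have been built, but their weights come from an external algorithm (6, 7). For resistive networks, contrastive rules are now known to converge locally (8) and, without hidden nodes, globally (9). These rules compare two network states, and the proofs assume that the prescribed update is applied accurately. Real synapses respond asymmetrically, which biases stochastic gradient descent and has motivated algorithms with auxiliary arrays (10, 11).

In software, perceptron-type rules train an HNN to its full capacity (12, 13). Two refinements are closest to this work. Alemi et al. replaced the explicit error signal by thresholds on the local field of a strongly driven neuron (14). Senn and Fusi proved that a perceptron with softly bounded synapses converges if it learns only on errors, given global inhibition, a small learning rate and a small threshold (15). We use both ideas.

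Here, we construct a magnetic HNN whose circuit dynamics decides when and where to write. Training has a single phase and needs no amplifier, multiplier or controller beyond the sources that present the data. We prove convergence for a recurrent network in which each imperfect synapse is shared by two neurons, and we bound the number of write pulses. To our knowledge, this is the first physical self-learning network proved to memorize every storable pattern set. The admissible synapses include those obeying the law measured in ref. (4).

## Results

**Device and working principle**

Consider patterns $\xi^1,\dots,\xi^P\in\{\pm1\}^N$. A weight matrix $W$ is *admissible* if it is symmetric, has zero diagonal and has entries in $[-1,1]$. We write $\|W\|^2=\sum_{i<j}w_{ij}^2$. The stability of bit $i$ in pattern $\mu$ is

$$s_i^\mu(W)=\xi_i^\mu\sum_{j\ne i}w_{ij}\xi_j^\mu. \tag{1}$$

The patterns are stored if all stabilities are positive. Let $\kappa^*$ be the maximum of $\min_{i,\mu}s_i^\mu$ over admissible matrices. We call the set *storable* if $\kappa^*>0$. Since weights can be rescaled, this covers every set that a symmetric HNN without thresholds can hold as strict fixed points.

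A continuous film read by anisotropic magnetoresistance (AMR) cannot supply all the weights independently.

**Proposition 1.** *Consider a uniform, simply connected AMR film with $N$ ideal interior contacts. Over all in-plane magnetic textures, its conductance matrix stays within a smooth family with $3N-3$ parameters.*

For $N=35$, this is 102 parameters for 595 weights (see Materials and Methods of "**degrees of freedom of a continuous film**"). We therefore give each pair $\{i,j\}$ its own magnetic element, such as a domain-wall strip (16), whose state is $w_{ij}$.

Neuron $i$ is a node with voltage $u_i$ and capacitance $C_{\rm n}$. An input pattern $x$ injects a current $x_iI_0$ into each node, and holds two data lines of each neuron $j$ at $+Vx_j$ and $-Vx_j$. Node $i$ is connected to these lines through magnetoresistive sensors of element $\{i,j\}$, with conductances $g(1-\rho w_{ij})$ and $g(1+\rho w_{ij})$, where $0<\rho<1$. Kirchhoff's law gives

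$$C_{\rm n}\dot u_i=x_iI_0-2g(N-1)u_i-2g\rho V\sum_{j\ne i}w_{ij}x_j. \tag{2}$$

When $|u_i|$ reaches $V_{\rm th}>\rho V$, a threshold switch discharges the capacitor to a fixed lower voltage, as in a relaxation-oscillator neuron (17). We call this event a *spike*. The discharge passes through write lines whose Oersted field pushes each $w_{ij}$, $j\ne i$, in the direction ${\rm sgn}(u_i)\,x_j$ (see Materials and Methods of "**circuit and neuron dynamics**").

Define $\tau=C_{\rm n}/[2g(N-1)]$ and $\lambda=\rho V/(N-1)$. Set the input current to $I_0=2g(N-1)(V_{\rm th}+\lambda\kappa)$, where $\kappa>0$ is a target margin. While $x=\xi^\mu$, Eq. (2) becomes

$$\tau\frac{d(x_iu_i)}{dt}=V_{\rm th}-x_iu_i+\lambda(\kappa-s_i^\mu). \tag{3}$$

The stability thus decides whether the node settles below or above the switching voltage.

**Lemma 1.** *Neuron $i$ reaches the threshold only with polarity $x_i$ and only if $s_i^\mu<\kappa$. Conversely, let $0<\kappa'<\kappa$, and suppose that pattern $\mu$ is held for at least*

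$$T=\tau\ln\!\Big[1+\frac{2V_{\rm th}}{\lambda(\kappa-\kappa')}\Big] \tag{4}$$

*with no spike in the network. Then $s_i^\mu>\kappa'$ for all $i$.*

It remains to specify the synapses. A spike of neuron $i$ changes $w=w_{ij}$ to $w+\delta$, clipped to $[-1,1]$. The step may be random. With $\sigma_j=x_ix_j$, we assume

$$|\delta|\le\Lambda\eta,\qquad \mathbb E[\delta\mid\text{past}]=\eta\,\varphi_{ij}(w)\,\big[\sigma_j-b_{ij}(w)\,w+e_{ij}\big]. \tag{5}$$

Here $\eta$ is the pulse strength and $\Lambda\ge1$ is a constant. The separation into symmetric and asymmetric responses follows ref. (10). The three device properties need not be known and may differ between elements:

- **Nonlinearity:** $1/\Lambda\le\varphi_{ij}\le1$, and $1/\varphi_{ij}$ is $\Lambda$-Lipschitz.
- **Asymmetry:** $0\le b_{ij}(w)\le B$, where $B$ is arbitrary.
- **Other systematic errors:** $\sum_{j\ne i}|e_{ij}|\le\varepsilon$ at each spike.

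A domain wall in a nonuniform pinning landscape obeys Eq. (5) with $B=0$ and $\varepsilon=O(N\eta)$. The law measured in ref. (4) obeys it with $B\approx2.5$ and $\varepsilon=0$ (see Materials and Methods of "**magnetic synapses**").

**Self-learning capability with self-terminating gradient descent**

The circuit is associated with the convex cost function

$$\mathcal C(W)=\sum_{i,\mu}\max\{0,\ \kappa-s_i^\mu(W)\}. \tag{6}$$

By Lemma 1, a spike occurs only when its term in Eq. (6) is positive. The negative gradient of that term with respect to $w_{ij}$ is $\sigma_j$. Each spike is therefore a descent step on one violated constraint, distorted by the device. Our main result is that the distortion does not prevent exact storage.

**Theorem 1.** *Suppose that some admissible $W^*$ satisfies*

$$\Gamma:=\min_{i,\mu}\Big[s_i^\mu(W^*)-\frac B4\sum_{j\ne i}(w^*_{ij})^2\Big]-\kappa-3\Lambda^3N\eta-2\varepsilon>0. \tag{7}$$

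*Then, for any admissible initial matrix $W_0$ and any order of presentation, the total number $\mathcal N$ of spikes over all time obeys*

$$\mathbb E\,\mathcal N\le K:=\frac{\Lambda\|W_0-W^*\|^2}{2\eta\Gamma}. \tag{8}$$

*If each pattern is presented infinitely often for at least the time $T$ of Eq. (4), then almost surely the weights stop changing after a finite time, with $s_i^\mu>\kappa'$ for all $i,\mu$.*

The proof is in Materials and Methods of "**convergence of self-learning**". The matrix $W^*$ is used only in the analysis. Under cyclic presentation, an epoch without spikes certifies storage, and on average at most $K$ epochs precede the first such epoch.

The asymmetry penalty in Eq. (7) is quadratic in $W^*$, whereas the stability is linear. Reducing the scale of $W^*$ therefore overcomes any $B$, as in the single perceptron of ref. (15).

**Corollary.** *Let the pattern set be storable, and let $t=\min\{1,2\kappa^*/(BN)\}$, with $t=1$ if $B=0$. If $\kappa=t\kappa^*/4$ and $3\Lambda^3N\eta+2\varepsilon\le t\kappa^*/8$, the network memorizes the set from any initial state. If $B=0$, every margin below $\kappa^*$ is reached for sufficiently small $\eta$ and $\varepsilon$.*

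Thus no training algorithm, physical or digital, can store a set in a symmetric HNN without thresholds that this network cannot learn with fine enough pulses. For domain-wall synapses, the margin is also arbitrarily close to optimal.

**Examination of learning performance via inference**

For inference, $I_0$ is switched off. Eq. (2) then gives $u_i\to-\lambda\sum_jw_{ij}x_j$, whose magnitude is below $V_{\rm th}$, so the weights are undisturbed. Reading the sign of $-u_i$ performs the usual Hopfield update. The learned margin gives the following standard consequences (see Materials and Methods of "**inference bounds**").

**Proposition 2.** *Let $W$ be admissible, and let all stabilities of a pattern exceed $\kappa'>0$.*

*(i) Any cue with at most $\kappa'/2$ wrong bits is corrected by one synchronous update.*

*(ii) Let each bit be flipped independently with probability $p\le1/4$. One synchronous update recovers the pattern except with probability at most $N\exp[-\kappa'^2/(32pN+3\kappa')]$. The expected number of remaining errors is at most $32p\|W\|^2/\kappa'^2$.*

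**Scaling up with similar patterns**

To model similar patterns, fix an arbitrary prototype $\zeta\in\{\pm1\}^N$. Obtain each pattern by flipping every bit of $\zeta$ independently with probability $f\le1/2$. With $m=1-2f$, two patterns have mean overlap $m^2$. The flipped bits carry all the information that distinguishes the patterns.

First consider the rule of ref. (4) without spikes to gate it. Starting from zero weights, any presentation schedule chosen independently of the data produces

$$w_{ij}=\sum_\mu a_{ij}^\mu\,\xi_i^\mu\xi_j^\mu,\qquad a_{ij}^\mu\ge0, \tag{9}$$

with nonrandom coefficients. This form allows link-dependent rates and local connectivity. The breakdown of the plain outer-product rule for biased patterns is classical (18), and it extends to this whole class.

**Proposition 3.** *For weights of the form (9), every $N$ and every neuron $i$,*

$$\frac1P\sum_\mu{\rm Prob}\big(s_i^\mu\le0\ \big|\ \xi_i^\mu\ne\zeta_i\big)\ \ge\ m^3-\frac{1+m^3}{P}. \tag{10}$$

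With $f=0.05$ and only ten patterns, more than 55% of the distinguishing bits fail to be stable on average, at any network size. This does not contradict the simulations of ref. (4), which score the nearest letter among a few chosen images.

With the same synaptic law, the spiking network has extensive capacity.

**Theorem 2.** *Fix $f\in(0,1/2]$, $\alpha<1$ and $\Lambda$. Let $\theta=\min\{1/B,\sqrt{N/\ln N}\}$. There are constants $c_1,c_2,C>0$ such that the following holds for every $P\le\alpha N$, with probability $1-O(1/N)$ over the patterns. Take $W_0=0$, $\kappa=c_1\theta$, $\kappa'=\kappa/2$ and $N\eta,\ \varepsilon\le c_2\theta$, and present the patterns as in Theorem 1. Then:*

*(i) All patterns are almost surely memorized with margin $\kappa'$.*

*(ii) The expected number of spikes is at most $C\theta P/\eta$, which is $O(NP)$ for $\eta$ of order $\theta/N$.*

*(iii) A random cue with flip probability $p\le1/4$ is left with at most $CpP$ expected errors after one update.*

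Part (ii) amounts to a constant number of spikes per stored bit. This is the same order as one Hebbian pass, in which each neuron writes once for each pattern. By part (iii), one update reduces the expected number of errors when $P/N$ is below a constant. For domain-wall synapses the margin is of order $\sqrt{N/\ln N}$, so Proposition 2 also gives exact recall from order $N/\ln^2N$ random errors.

The proof of Theorem 2 uses the projection rule (19) as the comparison matrix. That rule requires fewer than $N$ linearly independent patterns, but the network is not bound by this limit.

**Theorem 3.** *There are absolute constants $c_0,f_0,C_0>0$ such that, if $C_0\ln N/N\le f\le f_0$ and*

$$P\le\frac{c_0N}{f\ln N}, \tag{11}$$

*then $\kappa^*\ge1$ with probability $1-O(1/N)$. By the Corollary, the network memorizes all $P$ patterns when its pulses are sufficiently small.*

The guaranteed capacity thus grows with similarity, up to order $N^2/\ln^2N$. Large capacities for sparse patterns are known from Gardner's calculation (13) and from the covariance rule (20), which we adapt in the proof. That rule uses the pattern statistics and a tuned threshold. The present network has no neuronal threshold in recall and is never given the prototype.

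## Discussion

We have shown that a magnetic HNN can learn up to the storage limit of its architecture through circuit dynamics alone. The essential change from ref. (4) is that writing stops where a pattern is already stable. For similar patterns, this raises the exact capacity from a constant to at least $\alpha N$ without changing the synaptic law.

Stopping also explains the tolerance of device imperfections. Under continual updates, asymmetry and noise keep displacing the weights (10, 11). Here they act only during spikes, and there are finitely many spikes. Two-phase schemes (8, 9) address more general regression tasks, and networks with hidden layers or nonlinear readout (6, 7) have different storage limits. Our optimality statement concerns the pairwise HNN.

Several questions remain. No device has been built or simulated, and the constants have not been optimized. The design needs $N(N-1)/2$ magnetic elements with matched sensors, giving up the simple wiring of a film. Theorem 2 requires steps of order $1/\sqrt{N\ln N}$ for domain walls and $1/N$ for softly bounded synapses. The neurons must resolve voltages of order $\rho V\kappa/N$, and the patterns must be presented repeatedly. Finally, the asymmetric part of the response must vanish at zero weight. This holds for both synapses considered here, while other devices would need calibration or tracking of that point (21).

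## Materials and Methods

**Degrees of freedom of a continuous film**

We take the film and the disjoint contacts to be bounded by piecewise smooth Jordan curves, with an insulating outer edge. For an in-plane unit magnetization $\mathbf m$, the sheet conductivity is $\Sigma=\sigma_\perp I+(\sigma_\parallel-\sigma_\perp)\mathbf m\mathbf m^T$. Its determinant $\sigma_0^2=\sigma_\parallel\sigma_\perp$ is independent of the texture. The quadratic form of the conductance matrix is the minimum of $\int\nabla\psi\cdot\Sigma\nabla\psi$ over potentials with the given contact voltages.

For any measurable, uniformly elliptic, symmetric $\Sigma$, there is a quasiconformal map $F$ with $DF\,\Sigma\,DF^T/\det DF=\sqrt{\det\Sigma}\,I$ almost everywhere (22). Changing variables by $F$ turns the integral into $\sigma_0$ times the Dirichlet integral, which is conformally invariant. By Koebe's theorem (23), the image domain is conformally equivalent to the unit disk with $N$ round holes.

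The conductance matrix is therefore $\sigma_0$ times a smooth function of the $3N$ coordinates and radii of the holes. It is invariant under the three-parameter automorphism group of the disk, which proves Proposition 1. Out-of-plane regions such as vortex cores are outside this statement.

**Circuit and neuron dynamics**

The sensors are magnetically coupled to their element and electrically isolated from each other. The switch of neuron $i$ feeds a write bus. For each $j\ne i$, two branches of this bus pass over element $\{i,j\}$ in opposite senses and end on two return lines of neuron $j$. The input $x_j$ grounds one of these lines, and a two-terminal selector in each branch blocks sneak currents. The field direction is then ${\rm sgn}(u_i)x_j$, and the pulse shape is fixed by the capacitor and the bus.

We treat spikes as instantaneous. Coinciding spikes are applied in succession, and any departure from this idealization must be counted in $e_{ij}$. Initially $|u_i|<V_{\rm th}$, and the input changes finitely often in any bounded interval. Since $\dot u_i$ is bounded, successive spikes of one neuron are separated by a minimum time.

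To prove Lemma 1, note that between events $v=x_iu_i$ relaxes exponentially towards

$$v_\infty=V_{\rm th}+\lambda(\kappa-s_i^\mu)>V_{\rm th}-\rho V>0 .$$

It therefore never reaches $-V_{\rm th}$. It reaches $V_{\rm th}$ from below only if $v_\infty>V_{\rm th}$, that is, if $s_i^\mu<\kappa$.

Now suppose that no spike occurs and that $s_i^\mu\le\kappa'$. Put $d=v_\infty-V_{\rm th}\ge\lambda(\kappa-\kappa')$. Since $v(0)\ge-V_{\rm th}$, Eq. (4) gives

$$v(T)\ge V_{\rm th}+d-(d+2V_{\rm th})e^{-T/\tau}\ge V_{\rm th},$$

which contradicts the absence of a spike.

**Magnetic synapses**

In the one-dimensional depinning model, a wall driven by a field pulse $\sigma H(t)$ moves according to

$$\dot w=\sigma M_{ij}(w)\max\{0,\,H(t)-H^c_{ij}(w)\}.$$

The mobility $M_{ij}$ and the pinning field $H^c_{ij}$ are positive, uniformly bounded and Lipschitz. The mobility is bounded below, and the pulse peak exceeds all pinning fields by a fixed amount. For a pulse of fixed shape and duration proportional to $\eta$, define

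$$\eta\varphi_{ij}(w)=M_{ij}(w)\int\max\{0,\,H(t)-H^c_{ij}(w)\}\,dt,$$

with $\eta$ normalized so that $\varphi_{ij}\le1$. The wall moves by $O(\eta)$, so its velocity differs by $O(\eta)$ from the velocity evaluated at its initial position. Hence $\delta=\eta\varphi_{ij}(w)[\sigma+O(\eta)]$, and the ends of the strip provide the clipping. This is Eq. (5) with $B=0$ and $\varepsilon=O(N\eta)$.

Eq. (2) of ref. (4) has the form $\Delta G_{ij}\propto V_iV_j-2\alpha_{ij}(G_{ij}-G_{ij}^{\rm avg})$, with $\alpha_{ij}=111$ or $277\ {\rm S^{-1}V^2}$. With $w_{ij}$ proportional to $G_{ij}-G_{ij}^{\rm avg}$, it reads

$$\delta=\eta(\sigma-b_{ij}w),\qquad 1\le b_{ij}\le2.5 .$$

This is Eq. (5) with $\varphi_{ij}=1$, $B=2.5$, $\Lambda=3.5$ and $\varepsilon=0$. If it is applied at every presentation with $\eta b_{ij}\le1$, iteration from $w=0$ gives Eq. (9).

**Convergence of self-learning**

We use a potential adapted to each device, as in the analysis of quasi-additive learning rules (24). Extend $\varphi_{ij}$ by its endpoint values outside $[-1,1]$, and define

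$$\Phi(W)=\sum_{i<j}\Phi_{ij}(w_{ij}),\qquad \Phi_{ij}(w)=\int_{w_{ij}^*}^{w}\frac{y-w_{ij}^*}{\varphi_{ij}(y)}\,dy. \tag{S1}$$

The bounds on $\varphi_{ij}$ give

$$\tfrac12\|W-W^*\|^2\le\Phi(W)\le\tfrac\Lambda2\|W-W^*\|^2. \tag{S2}$$

The function $\Phi_{ij}$ increases with the distance from $w^*_{ij}$ on either side, so clipping cannot increase it. Its derivative $(w-w^*_{ij})/\varphi_{ij}(w)$ is Lipschitz with constant $\Lambda+2\Lambda=3\Lambda$. By Eq. (5), a spike of neuron $i$ during pattern $\mu$ therefore gives

$$\mathbb E[\Delta\Phi\mid\text{past}]\le\eta\sum_{j\ne i}(w_{ij}-w_{ij}^*)(\sigma_j-b_{ij}w_{ij}+e_{ij})+\tfrac32\Lambda^3N\eta^2. \tag{S3}$$

The unknown factors $\varphi_{ij}$ have cancelled. We bound the three parts of the sum in turn.

First, $\sum_j(w_{ij}-w^*_{ij})\sigma_j=s_i^\mu(W)-s_i^\mu(W^*)$. By Lemma 1, $s_i^\mu<\kappa$ when the threshold is reached. Each coinciding spike applied earlier changes this stability by at most $\Lambda\eta$. Hence $s_i^\mu(W)\le\kappa+\Lambda N\eta$.

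Second, completing the square gives

$$-b_{ij}w_{ij}(w_{ij}-w^*_{ij})=b_{ij}\Big[\tfrac14(w^*_{ij})^2-\big(w_{ij}-\tfrac12w^*_{ij}\big)^2\Big]\le\tfrac B4(w^*_{ij})^2 .$$

Third, $\sum_j(w_{ij}-w^*_{ij})e_{ij}\le2\varepsilon$.

Since $\Lambda+\frac32\Lambda^3\le3\Lambda^3$, Eqs. (7) and (S3) yield

$$\mathbb E[\Delta\Phi\mid\text{past}]\le-\eta\Gamma. \tag{S4}$$

Let $\Phi_n$ be the potential after $\min\{n,\mathcal N\}$ spikes. Then

$$\mathbb E\,\Phi_{n+1}\le\mathbb E\,\Phi_n-\eta\Gamma\,{\rm Prob}(\mathcal N>n).$$

Summing over $n$ and using $\Phi\ge0$ gives $\mathbb E\,\mathcal N\le\Phi(W_0)/(\eta\Gamma)$, and Eq. (8) follows from Eq. (S2). In particular, $\mathcal N$ is almost surely finite. After the last spike, every pattern is presented again for at least $T$, so Lemma 1 gives $s_i^\mu>\kappa'$. This proves Theorem 1. By Fatou's lemma and Eq. (S2), the final matrix also satisfies

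$$\mathbb E\|W_\infty-W^*\|^2\le\Lambda\|W_0-W^*\|^2. \tag{S5}$$

For the Corollary, let $W^*$ be $t$ times a matrix attaining $\kappa^*$. The bracket in Eq. (7) is at least $t\kappa^*-Bt^2N/4\ge t\kappa^*/2$, so $\Gamma\ge t\kappa^*/8$. If $B=0$, the minimum in Eq. (7) equals $\kappa^*$, and any $\kappa'<\kappa<\kappa^*$ is allowed for small enough $\eta$ and $\varepsilon$.

**Inference bounds**

Each wrong bit lowers the signed field $\xi_i\sum_jw_{ij}x_j$ by at most 2, which proves part (i) of Proposition 2.

For a random cue, the signed field has mean $(1-2p)s_i>\kappa'/2$. It is a sum of independent terms whose deviations are bounded by 2, and its variance is at most $4p\sum_jw_{ij}^2\le4pN$. Bernstein's inequality and a union bound over $i$ give the first claim of part (ii). Chebyshev's inequality bounds the error probability of bit $i$ by $16p\sum_jw_{ij}^2/\kappa'^2$, and summing over $i$ gives the second claim.

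**Limit of ungated learning**

The substitutions $\xi_i\to\zeta_i\xi_i$ and $w_{ij}\to\zeta_i\zeta_jw_{ij}$ preserve stabilities and the magnitudes of weights. In this and the next two sections we can therefore take $\zeta_i=1$. The entries $\xi_i^\mu$ are then independent with mean $m$.

Fix $i$, and put $A_\mu=\sum_{j\ne i}a_{ij}^\mu$ and $A=\sum_\mu A_\mu$. If $A=0$, all stabilities of neuron $i$ vanish and Eq. (10) is trivial. Otherwise, independence gives

$$\mathbb E[s_i^\mu\mid\xi_i^\mu=-1]=A_\mu-m^3(A-A_\mu).$$

Since $s_i^\mu\ge-A$, the left side is at least $-A\,{\rm Prob}(s_i^\mu\le0\mid\xi_i^\mu=-1)$. This probability is therefore at least $m^3-(1+m^3)A_\mu/A$. Averaging over $\mu$ proves Proposition 3.

**Extensive capacity**

We use the following theorem of Tikhomirov (25). Let an $n\times P$ matrix have independent, identically distributed entries, each lying in any given interval of length 1 with probability at most $1-f$. Let $P/n$ be bounded by a constant below 1. Then, for large $n$, its smallest singular value exceeds $\gamma\sqrt n$ with probability at least $1-e^{-\gamma'n}$. The constants $\gamma,\gamma'>0$ depend only on $f$ and on the bound on $P/n$.

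Let $\Xi$ be the $N\times P$ pattern matrix, $r_i$ its $i$th row written as a column, and $\Xi_i$ the matrix with that row deleted. Put $n=N-1$ and $L=\ln N$. Except with exponentially small probability, the singular-value bound holds for every $\Xi_i$.

Let $\Pi=\Xi(\Xi^T\Xi)^{-1}\Xi^T$ and $Y_i=\Xi_i(\Xi_i^T\Xi_i)^{-1}$, so that the operator norm of $Y_i$ is at most $1/(\gamma\sqrt n)$. The Sherman–Morrison formula gives

$$1-\Pi_{ii}=\frac1{1+r_i^T(\Xi_i^T\Xi_i)^{-1}r_i}\ge q:=\frac{\gamma^2}{1+\gamma^2},\qquad \Pi_{ji}=(1-\Pi_{ii})(Y_ir_i)_j\quad(j\ne i). \tag{S6}$$

To bound the off-diagonal entries, write

$$r_i=z+\Xi_i^T\mathbf 1/n-d,\qquad z=r_i-m\mathbf 1,\qquad d=\Xi_i^T\mathbf 1/n-m\mathbf 1 .$$

We treat the three terms separately:

- The vector $z$ is centered and independent of $Y_i$. By Hoeffding's inequality, $|(Y_iz)_j|\le\sqrt{6L}/(\gamma\sqrt n)$ except with probability $2N^{-3}$.
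- The matrix $Y_i\Xi_i^T$ is an orthogonal projector, so the second term contributes at most $1/\sqrt n$.
- Each entry of $d$ has magnitude at most $\sqrt{6L/n}$ except with probability $2N^{-3}$. Hence $\|Y_id\|_2\le\sqrt{6L}/(\gamma\sqrt n)$.

A union bound gives $\max_{i\ne j}|\Pi_{ij}|\le C'\sqrt{L/N}$ with probability $1-O(1/N)$.

Take $W^*=t(\Pi-{\rm diag}\,\Pi)$ with $t=\theta\min\{1,1/C'\}$. This matrix is admissible, and $Bt\le1$. From $\Pi\xi^\mu=\xi^\mu$, $\Pi^2=\Pi$ and ${\rm tr}\,\Pi=P$,

$$s_i^\mu(W^*)=t(1-\Pi_{ii}),\qquad\sum_{j\ne i}(w^*_{ij})^2=t^2\Pi_{ii}(1-\Pi_{ii}),\qquad\|W^*\|^2\le\tfrac12t^2P. \tag{S7}$$

The bracket in Eq. (7) is therefore at least $qt/2$. Choose $c_1$ so that $\kappa=qt/4$, and $c_2$ so that $(3\Lambda^3+2)c_2\theta\le qt/8$. Then $\Gamma\ge qt/8$. Theorem 1 gives part (i) of Theorem 2 and the bound $K\le2\Lambda tP/(q\eta)$, which is part (ii).

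Eqs. (S5) and (S7) give $\mathbb E\|W_\infty\|^2\le(\Lambda+1)t^2P$. Proposition 2 with $\kappa'=qt/8$ then gives part (iii).

**Capacity beyond one pattern per neuron**

Write $\xi_i^\mu=m-2y_i^\mu$. The variables $y_i^\mu$ are independent and centered, with $|y_i^\mu|\le1$, variance $f(1-f)$ and $\mathbb E|y_i^\mu|=2f(1-f)$. Put

$$k=(N-1)f(1-f),\qquad J_{ij}=\sum_\nu y_i^\nu y_j^\nu\quad(i\ne j).$$

Fix $\omega=1/200$ and $f_0=\omega$. Then $k\ge Nf/2\ge C_0L/2$, and $NP\le N^3$ if $c_0\le1\le C_0$.

We use Bernstein's inequality in the following form. A sum of independent centered terms, bounded by 1 and of total variance at most $S$, is $O(\sqrt{SL}+L)$ except with probability $2N^{-4}$. We apply it $O(N^3)$ times. For $C_0$ large, $c_0$ small and $N$ large, the estimates below hold together with probability $1-O(1/N)$.

1. For every $i$ and $\mu$, $\big|\sum_{j\ne i}(y_j^\mu)^2-k\big|\le\omega k$ and $\sum_{j\ne i}|y_j^\mu|\le3k$. Both sums have variance at most $k$.
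2. The sums $Q_i=\sum_\nu(y_i^\nu)^2$ satisfy $Q_i\le2Pf+O(L)$. By Eq. (11), $fQ_iL\le5c_0k$.
3. The crosstalk $X_i^\mu=\sum_{\nu\ne\mu}\sum_{j\ne i}y_i^\nu y_j^\mu y_j^\nu$ satisfies $|X_i^\mu|\le\omega k$. Given row $i$ and column $\mu$, it is a sum of independent centered terms of total variance at most $2kfQ_i$.
4. The row sums $R_i=\sum_{j\ne i}J_{ij}$ satisfy $|R_i|\le\omega N$. Given row $i$, the variance is at most $NfQ_i$.
5. Each $|J_{ij}|\le\omega k$, since its variance is at most $Pf^2\le2c_0k/L$.

We now adjust the row sums, which replaces the neuronal threshold of the covariance rule. Put $D_i=k-R_i$, so that $|D_i|\le2\omega N$, and define

$$w_{ij}=J_{ij}+U_{ij},\qquad U_{ij}=\frac{D_i+D_j}{N-2}-\frac{\sum_lD_l}{(N-1)(N-2)}\qquad(i\ne j). \tag{S8}$$

This matrix is symmetric. Direct summation gives $\sum_{j\ne i}U_{ij}=D_i$, so every row of $W$ sums to $k$. For large $N$, $|U_{ij}|\le8\omega$. Therefore

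$$\sum_{j\ne i}w_{ij}\xi_j^\mu=mk-2\Big[y_i^\mu\sum_{j\ne i}(y_j^\mu)^2+X_i^\mu+\sum_{j\ne i}U_{ij}y_j^\mu\Big].$$

By estimates 1 and 3, the right side differs from $k(m-2y_i^\mu)=k\xi_i^\mu$ by at most $2(1+1+24)\omega k<k/2$. All stabilities thus exceed $k/2$. By estimate 5, $|w_{ij}|\le\omega k+8\omega\le k/2$. Dividing $W$ by $k/2$ gives an admissible matrix with all stabilities above 1, which proves Theorem 3.
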